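# Soap films along partly wetted wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the two-dimensional cones that minimize area relative to a straight wire through their vertex and do not contain the whole wire. In every ambient dimension $n\ge3$, such a cone is already minimal without the wire. In $\mathbb R^3$ it is therefore a plane, a $\mathbb Y$ or a $\mathbb T$. This settles the case that De Lellis and Glaudo left open in their classification of the boundary singularities of soap films. We obtain the same conclusion at the free end of a wire.

## Introduction

Let $\ell$ be a line through the origin of $\mathbb R^n$, which we think of as a wire. Let $E$ be a two-dimensional cone whose area cannot be decreased by any Lipschitz deformation taking place in $\mathbb R^n\setminus\ell$ (Definition 1). Such cones are the local models of a soap film at a point of a smooth wire. The problem is to list them.

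Without the wire and for $n=3$, Taylor [Ta] showed that the only models are the plane, the cone $\mathbb Y$ and the cone $\mathbb T$. The question with a wire was raised by Lawlor and Morgan [LM2]; see also [Mo, Chapter 13] and, for the related regularity theory, David [Da]. De Lellis and Glaudo [DG1, DG2] recently answered it in $\mathbb R^3$ when $\ell\subset E$. They note that the case $E\cap\ell=\{0\}$ essentially reduces to Taylor's theorem, and they leave open the case where $E\cap\ell$ is a half-line [DG1, Section 1.2].

We solve this last case, in every codimension (Theorem 3):

> *A two-dimensional cone of $\mathbb R^n$, $n\geq 3$, that is minimizing relative to $\ell$ and does not contain $\ell$ is an Almgren minimal cone. If $n=3$, it is a plane, a $\mathbb Y$ or a $\mathbb T$.*

Together with [DG1, DG2], this completes the list of boundary models in $\mathbb R^3$ (Corollary 1). Our proof does not use the results of those two papers. It concerns cones only, and we do not discuss the regularity of a film near a point where one of them occurs.

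A natural approach is to slide the vertex along $\ell$, away from the wetted half-line. In dimension two this costs arbitrarily little area, and afterwards the vertex can be deformed. The argument works if the dry half of the wire is absent (Theorem 2). It also works for $n\ge4$, where the dry half can be avoided by general position.

In $\mathbb R^3$ the dry half is an obstacle, because a sheet pushed across it stays hooked on it. We therefore proceed in three steps.

1. We show that $E$ is the cone over one of the ten equiangular nets of the sphere.
2. We decrease the area inside any chamber that has at least four sides and does not touch the wire. Apart from Taylor's three cones, this leaves one family: the cone over the triangular prism, with the wetted half-line in a lateral wall.
3. For that family we open a central triangle and pay for the piece of film that stays hooked. In the worst position we gain $6\sqrt2-3\sqrt3\approx3.29$ and pay $9\sqrt2/4\approx3.18$.

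Section 1 gives the definitions and the results we quote. Section 2 explains which maps can be used as competitors near a wire. Section 3 contains the constructions, the main theorem and its application.

Several ingredients are classical. We use logarithmic cutoffs, and the radial projections of Federer and Fleming [FF] in the form for closed sets found in [Feu, Section 2]. The area comparison in step 2 is in the spirit of paired calibrations [Br, LM1]. The prism film with a central triangle is well known in the absence of a wire. We know [DG2] only through its description in [DG1]. The cones it excludes all have a square chamber, so its competitor may be related to that of step 2, and we claim no priority for that construction.

## 1 Preliminaries

Throughout, $n\ge3$, $e$ is a unit vector, $\ell=\mathbb Re$ and $\ell^+=\{xe: x\ge0\}$. We write $w(p)$ for the orthogonal projection of $p$ onto $\ell^\perp$, and $B_r$ for the open ball of radius $r$ centered at the origin.

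### 1.1 Minimizing sets and cones

For a map $f$, put $\xi_f=\{p: f(p)\ne p\}$. The *support* of $f$ is the closure of $\xi_f\cup f(\xi_f)$.

Let $E\subset\mathbb R^n$ be closed, with locally finite $\mathcal H^2$ measure. If $f$ is a Lipschitz map with compact support, defined at least on $E$, we put
$$\Delta(f)=\mathcal H^2(f(E)\cap B)-\mathcal H^2(E\cap B),$$
where $B$ is any open ball containing the support. This does not depend on $B$.

**Definition 1 (Minimizing sets).** Let $\Gamma\subset\mathbb R^n$ be closed. A Lipschitz map $\Phi:\mathbb R^n\to\mathbb R^n$ is *$\Gamma$-admissible* if its support is a compact subset of $\mathbb R^n\setminus\Gamma$. The set $E$ is *$\Gamma$-minimizing* if $\Delta(\Phi)\ge0$ for all such $\Phi$. It is *minimal* if this holds for $\Gamma=\emptyset$.

This is the definition of [DG1]. A composition of admissible maps is admissible, and a minimal set is $\Gamma$-minimizing for every $\Gamma$.

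**Definition 2 (Cones).** A *two-dimensional cone* is a nonempty closed set $E$ with locally finite $\mathcal H^2$ measure, invariant under positive dilations, such that every ball centered on $E$ meets $E$ in positive measure. Its *link* is $N=E\cap\partial B_1$.

Let $\Gamma\subset\ell$. A $\Gamma$-minimizing set is rectifiable [Al]. It is stationary in $\mathbb R^n\setminus\ell$, as one sees by using flows of vector fields. By the monotonicity formula [Si, Section 17], at each $p\notin\ell$ we have
$$\mathcal H^2(E\cap B(p,r))=O(r^2)\qquad\text{as } r\to0. \tag{1}$$

### 1.2 Equiangular nets

A $\mathbb Y$ is a union of three half-planes of $\mathbb R^3$ meeting at $120^\circ$ along a line. A $\mathbb T$ is the cone over the edges of a regular tetrahedron centered at the origin. An *equiangular net* is a nonempty finite union of great circle arcs of $S^2$ whose endpoints all meet in threes at $120^\circ$, with no other intersections. Full great circles are allowed as arcs.

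The following facts are due to Taylor [Ta]. The list of nets goes back to Lamarle and Heppes [He]; see also [Mo, Chapter 13].

**Theorem 1 (Interior classification).**

1. *The two-dimensional minimal cones of $\mathbb R^3$ are the planes, the $\mathbb Y$ and the $\mathbb T$.*
2. *Away from $\ell$, an $\ell$-minimizing two-dimensional cone of $\mathbb R^3$ is locally $C^1$-diffeomorphic to one of these. Consequently, away from $\pm e$, its link is a locally finite union of great circle arcs meeting in threes at $120^\circ$.*
3. *Up to isometry there are ten equiangular nets. They are the links of the three minimal cones, the net of the triangular prism, and six nets with $6,7,8,9,10$ and $12$ faces. In the last six, every face is a convex quadrilateral or pentagon.*

### 1.3 Logarithmic cutoffs

Fix a smooth nonincreasing function $\zeta$ with $|\zeta'|\le2$, equal to $1$ on $(-\infty,0]$, positive on $(-\infty,1)$ and zero on $[1,\infty)$. For $R_0\ge1$ and $L\ge4$, put
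$$R=R_0\exp L,\qquad a(p)=\zeta\Big(\frac1L\log\frac{|p|}{R_0}\Big). \tag{2}$$
Then $a=1$ on $B_{R_0}$, $\{a>0\}=B_R$, and
$$|\nabla a(p)|\le m(p):=\frac{2}{L\max(|p|,R_0)}\le\frac12 .$$
For any two-dimensional cone $E$ we have $\mathcal H^2(E\cap B_r)=r^2\mathcal H^2(E\cap B_1)$. Hence
$$\int_{E\cap B_R}m^2\,d\mathcal H^2\le\frac9L\,\mathcal H^2(E\cap B_1). \tag{3}$$

## 2 Deformations around a wire

Our competitors will be defined on $E$ only, and some of them will touch the wire. This section shows that they can still be used to test minimality.

### 2.1 Maps that avoid the wire

**Lemma 1 (Extension).** *Let $f:E\to\mathbb R^n$ be Lipschitz and equal to the identity outside a compact set $K\subset E\setminus\ell$. Suppose that the segment $[p,f(p)]$ misses $\ell$ for every $p\in K$. Then $f$ is the restriction of an $\ell$-admissible map.*

*Proof.* Let $\hat f$ be a Lipschitz extension of $f$ to $\mathbb R^n$. The set $O$ of points $p$ such that $[p,\hat f(p)]$ misses $\ell$ is open and contains $K$. Take a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $K$ and compactly supported in $O$.

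The map $\mathrm{Id}+\chi(\hat f-\mathrm{Id})$ agrees with $f$ on $E$. Its support lies in the union of the segments $[p,\hat f(p)]$ for $p\in\operatorname{spt}\chi$. This union is compact and misses $\ell$. ∎

When $n\ge4$, a generic deformation of a surface sends only finitely many points across a line. These points can be held back at a small cost.

**Lemma 2 (Removal of the dry half-line).** *Suppose that $n\ge4$, that $E$ is $\ell$-minimizing and that $E\cap\ell\subset\ell^+$. Then $E$ is $\ell^+$-minimizing.*

*Proof.* Let $\Phi$ be $\ell^+$-admissible, with support $S$. Take a smooth function $\chi$ equal to $1$ on $S$ and compactly supported in $\mathbb R^n\setminus\ell^+$. The compact sets $K=E\cap S$ and $K'=E\cap\operatorname{spt}\chi$ miss $\ell$. For small $v\in\ell^\perp$, put $g=(\mathrm{Id}+\chi v)\circ\Phi$. Then
$$\Delta(g)\le\Delta(\Phi)+C|v|.$$

Let $Z$ be the set of $p\in K'$ such that $[p,g(p)]$ meets $\ell$. On $K'\setminus K$ we have $g(p)=p+\chi(p)v$, so $Z\subset K$ when $v$ is small. On $K$ we have $g=\Phi+v$. Thus $p\in Z$ implies
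$$w(\Phi(p))+\lambda w(p)=-v$$
for some $\lambda\ge0$. Since $|w|$ is bounded below on $K$, we have $\lambda\le\Lambda$ for a constant $\Lambda$.

The left-hand side is a Lipschitz function on $K\times[0,\Lambda]$, which has finite $\mathcal H^3$ measure. It takes values in a space of dimension $n-1\ge3$. By Eilenberg's inequality [Fe, 2.10.25], almost all its fibers are finite. So $Z$ is finite for some arbitrarily small $v$. Fix such a $v$.

For $r>0$, define on $E$
$$f(p)=p+\min\Big(1,\frac{\operatorname{dist}(p,Z)}r\Big)\,(g(p)-p),$$
with $f=g$ if $Z$ is empty. For $p\in K'$ the segment $[p,f(p)]$ misses $\ell$, so $\Delta(f)\ge0$ by Lemma 1.

The maps $f$ and $g$ differ only within distance $r$ of $Z$. There, the differential of $f$ is a bounded map plus a map of rank at most one and norm $O(1/r)$. Its two-dimensional Jacobian is therefore $O(1/r)$. By (1) and the area formula, $\Delta(f)\le\Delta(g)+O(r)$. Letting $r\to0$ and then $v\to0$ gives $\Delta(\Phi)\ge0$. ∎

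### 2.2 Maps that touch the wire

In $\mathbb R^3$ we may not cross the wire, but we may land on it.

**Lemma 3 (Landing on the wire).** *Let $E\subset\mathbb R^3$ be $\ell$-minimizing, and let $f:E\to\mathbb R^3$ be Lipschitz with compact support. Suppose that:*

- *$f(E\cap\ell)\subset\ell$;*
- *$(1-s)p+sf(p)\notin\ell$ for all $p\in E\setminus\ell$ and $0\le s<1$.*

*Then $\Delta(f)\ge0$.*

*Proof.* Let $B_\rho$, with $\rho\ge1$, contain the support of $f$. Fix $\epsilon\in(0,1)$ and put $Z=\overline{B_\rho}\cap\{|w|\le\epsilon\}$. By compactness and the first assumption, there is $\delta\in(0,\epsilon/2)$ such that $|w(f(p))|\le\epsilon$ whenever $p\in E$ and $|w(p)|\le2\delta$. Put
$$\mu(p)=\max\Big\{\frac{(\epsilon-|w(f(p))|)_+}{\rho},\ \min\Big(1,\Big(2-\frac{|w(p)|}\delta\Big)_+\Big)\Big\}$$
and
$$f_1(p)=(1-\mu(p))f(p)+\mu(p)p.$$

If $f_1(p)\ne f(p)$, then $f_1(p)\in Z$. Indeed, if $|w(p)|\le2\delta$, both $p$ and $f(p)$ lie in $Z$. Otherwise $\mu(p)$ equals the first term of the maximum, and
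$$|w(f_1(p))|\le|w(f(p))|+\mu(p)\rho=\epsilon.$$

Moreover, $f_1$ is the identity where $|w|\le\delta$, and $\mu(p)>0$ whenever $f(p)\in\ell$. By the second assumption and Lemma 1, $f_1$ extends to an $\ell$-admissible map $\Phi_1$.

It remains to control the area inside $Z$. Choose $\delta'\in(0,\epsilon)$ smaller than the distance from $\ell$ to the support of $\Phi_1$. Cut the set
$$\{|p\cdot e|\le\rho,\ \delta'\le|w(p)|\le\epsilon\}$$
into four cells by two perpendicular planes through $\ell$. Each cell is bi-Lipschitz equivalent to a cube. The boundaries of the cells have total area at most $C\epsilon\rho$.

The set $\Phi_1(E)$ is closed and has zero volume, so it misses a small ball in each of these cubes. Project radially from the center of that ball onto the boundary of the cube, and extend the projection inside the ball as a Lipschitz map into the cube. These four maps fix the boundaries of the cells. Together with the identity elsewhere, they define an $\ell$-admissible map $\Phi_2$.

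The set $\Phi_2\Phi_1(E)$ lies in the union of $f(E)$, $E\cap Z$ and the boundaries of the cells. Therefore
$$0\le\Delta(\Phi_2\circ\Phi_1)\le\Delta(f)+\mathcal H^2(E\cap Z)+C\epsilon\rho .$$
The last two terms tend to $0$ with $\epsilon$. ∎

## 3 Classification of the partly wetted cones

We first treat the free end of a wire, which will give the main result for $n\ge4$. The next three subsections deal with $\mathbb R^3$.

### 3.1 The free end of a wire

**Theorem 2 (Free ends).** *For every $n\ge3$, an $\ell^+$-minimizing two-dimensional cone of $\mathbb R^n$ is minimal.*

*Proof.* At almost every $p\in E$, split $e=e^\top+e^\perp$ into its tangential and normal parts. Since $E$ is a cone, $p$ is tangent to $E$ at $p$. This gives $|p\cdot e|\,|e^\perp|\le|w(p)|$, and hence
$$|p|\,|e^\perp|\le2|w(p)|.$$
Also $w(p)\cdot e^\top=-w(p)\cdot e^\perp$.

Let $\psi_\delta$ be a smooth function of $|w|$ with values in $[0,1]$. We take it equal to $0$ for $|w|\le\delta$ and to $1$ outside $Z_\delta=\{|w|\le2\delta\}$, with $|\nabla\psi_\delta|\le2/\delta$. The relations above give
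$$|\nabla\psi_\delta\cdot e^\top|\le|\nabla\psi_\delta|\,|e^\perp|\le\frac8{|p|}\,\mathbf 1_{Z_\delta}. \tag{4}$$
The function $1/|p|$ is locally integrable on $E$, and $\mathcal H^2(\ell)=0$. So the right-hand side tends to $0$ in $L^1_{\rm loc}(E)$ as $\delta\to0$.

Let $a$ be the cutoff (2) with $R_0=1$. Apply stationarity to the vector field $a\psi_\delta e$ and let $\delta\to0$. We obtain
$$\int_E\nabla a\cdot e^\top\,d\mathcal H^2=0. \tag{5}$$

For a smooth function $b$, put $S_b(p)=p-b(p)e$. Its Jacobian $J_b$ on $E$ satisfies
$$J_b^2=(1-\nabla b\cdot e^\top)^2+|\nabla^Eb|^2|e^\perp|^2\le1-2\nabla b\cdot e^\top+|\nabla b|^2, \tag{6}$$
where $\nabla^E$ is the tangential gradient. Since $J_a\le(1+J_a^2)/2$, relations (3) and (5) give
$$\int_E(J_a-1)\,d\mathcal H^2\le C/L. \tag{7}$$
By (4) and (6) we also have $J_{a\psi_\delta}\le2+16/|p|$.

Suppose that $E$ is not minimal. After a dilation, there is a Lipschitz map $\Phi$ supported in $B_{1/2}$ with $\Delta(\Phi)=-\gamma<0$. The map $\Phi'(p)=\Phi(p+e)-e$ is supported in $B_{1/2}-e$, so it is $\ell^+$-admissible. The map $S_{a\psi_\delta}$ is $\ell^+$-admissible too, because it preserves $w$ and is the identity near $\ell$. Put $\Psi=\Phi'\circ S_{a\psi_\delta}$.

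The map $S_a$ is injective, since $|\nabla a|\le1/2$, and it translates $B_1$ onto $B_1-e$. Thus $\Phi'$ does not move $S_a(E\setminus B_1)$. For a large ball $B$, the set $\Psi(E\cap B)$ is therefore contained in the union of
$$\Phi(E\cap B_1)-e,\qquad S_a(E\cap B\setminus B_1),\qquad\Psi(E\cap B\cap Z_\delta).$$

The first set has area $\mathcal H^2(E\cap B_1)-\gamma$. By (7), the second has area at most $\mathcal H^2(E\cap B\setminus B_1)+C/L$. The third has area at most
$$\operatorname{Lip}(\Phi)^2\int_{E\cap B\cap Z_\delta}\Big(2+\frac{16}{|p|}\Big)d\mathcal H^2,$$
which tends to $0$ with $\delta$. Choosing $L$ large and then $\delta$ small gives $\Delta(\Psi)<0$, a contradiction. ∎

### 3.2 The link at the wetted point

**Lemma 4 (The link is equiangular).** *Let $E\subset\mathbb R^3$ be an $\ell$-minimizing two-dimensional cone with $E\cap\ell\subset\ell^+$. Then its link $N$ is an equiangular net.*

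The first two steps of the proof have counterparts for fully wetted wires in [DG1, Proposition 4.3].

*Proof.* We have $-e\notin N$. By Theorem 1(2), it is enough to study $N$ near $e$, and only when $e\in N$.

*Step 1: there are finitely many arcs.* Let $u$ be the spherical distance to $e$. For all but countably many $r\in(0,\pi/2)$, the circle $\{u=r\}$ avoids the vertices and meets $N$ transversally, in a finite number $k(r)$ of points. We only use such radii. Let $F(r)$ be the sum of $|u'|$ over these points, where derivatives are taken with respect to arclength.

Along a great circle arc in $\{0<u<\pi/2\}$ we have $u''\ge0$ and $(\cos u)''=-\cos u$. Integrate these relations over $N\cap\{r<u<r'\}$. The terms at the vertices cancel, and we get
$$F(r)\le F(r'),\qquad\int_{N\cap\{r<u<r'\}}\cos u\,d\mathcal H^1=F(r')\sin r'-F(r)\sin r .$$
Hence $\mathcal H^1(N\cap\{u<r\})\le Cr$ for small $r$. By the coarea formula, $k(r)$ stays bounded along some sequence $r\to0$.

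By the Gauss–Bonnet formula, a component of $S^2\setminus N$ whose closure misses $e$ has area a positive integer multiple of $\pi/3$. It follows that some punctured cap $\{0<u\le r_0\}$ contains no cycle of $N$. Otherwise we could find two disjoint cycles in a punctured cap of area less than $\pi/3$. One of the three components of their complement would lie in the cap and have closure missing $e$, which is impossible.

Thus $N\cap\{r\le u\le r_0\}$ is a finite forest with $k(r)+k(r_0)$ leaves. It has at most that many trivalent vertices. So the punctured cap contains finitely many vertices, and after decreasing $r_0$ it contains none. Each of its arcs then reaches the circle $\{u=r_0\}$, so there are finitely many arcs.

Near $e$, the link therefore consists of finitely many arcs issuing from $e$. Call their unit directions $\alpha_1,\dots,\alpha_q\in\ell^\perp$. Definition 2 gives $q\ge1$.

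*Step 2: the angles are at least $120^\circ$.* Suppose that $\alpha_1$ and $\alpha_2$ make a smaller angle. The Steiner tree of $0,\alpha_1,\alpha_2$ has length $\lambda<2$ and lies in their convex hull. Let $h$ be a Lipschitz map from $V=[0,\alpha_1]\cup[0,\alpha_2]$ into this tree that fixes these three points.

For small $\rho$, the cone $E$ contains the points $xe+v$ with $1\le x\le2$ and $v\in\rho V$. On these points put
$$f(xe+v)=xe+(1-\kappa(x))v+\kappa(x)\rho\,h(v/\rho),\qquad\kappa(x)=\min\Big(1,\frac{x-1}\rho,\frac{2-x}\rho\Big).$$
Let $f$ be the identity on the rest of $E$.

Points move inside the convex wedge spanned by $\ell$, $\alpha_1$ and $\alpha_2$, so Lemma 3 applies. But $\Delta(f)\le-(2-\lambda)\rho+C\rho^2$, which is negative for small $\rho$. This is a contradiction. In particular $q\le3$.

*Step 3: the directions are balanced.* Let $X(p)=\omega\times p$ be a rotation field. Its scalar product with the unit tangent is constant along each great circle arc. Sum the differences of its end values over all arcs of $N$. The terms at the vertices other than $e$ cancel, so $X(e)\cdot\sum_i\alpha_i=0$ for every $\omega$. Hence $\sum_i\alpha_i=0$.

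Either $q=2$ and $e$ is interior to a great circle arc, or $q=3$ and the arcs meet at $120^\circ$. ∎

### 3.3 Deflation of a chamber

A *chamber* of $E$ is a component of $\mathbb R^3\setminus E$. We push the sides of a chamber inward by a fixed distance, and prolong the neighboring sheets along the set of points equidistant from two sides.

**Proposition 1 (Deflation).** *Let $E$ be the cone over an equiangular net. Let $U$ be the chamber over a convex face with $k\ge4$ sides, and suppose that $\overline U\cap\ell=\{0\}$. Then $E$ is not $\ell$-minimizing.*

*Proof.* The convex cone $\overline U$ contains no line. Let $F_1,\dots,F_k$ be its sides in cyclic order, with inward unit normals $n_1,\dots,n_k$. The dihedral angles are $120^\circ$, so
$$n_i\cdot n_{i+1}=\tfrac12,\qquad|n_i-n_{i+1}|=1.$$
Put
$$d(p)=\min_i\,n_i\cdot p,\qquad U_i=\{p\in\overline U: d(p)=n_i\cdot p\},\qquad M_{ij}=U_i\cap U_j,\qquad M=\bigcup_{i<j}M_{ij}.$$

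*Step 1: if $i\ne j$ are not consecutive and $M_{ij}$ meets $U$, then $|n_i-n_j|>1$.* Take $v\in M_{ij}$ with $d(v)=1$, and put $c=n_i\cdot n_j>-1$. Then
$$v=\frac{n_i+n_j}{1+c}+v',\qquad v'\perp n_i,n_j .$$
The normals span the edges of the dual cone of $\overline U$, in cyclic order. So $n_{j-1}$ and $n_{j+1}$ lie on opposite sides of the plane spanned by $n_i$ and $n_j$. One of them, say $n_l$, satisfies $n_l\cdot v'\le0$. Since $l\ne i$,
$$1\le n_l\cdot v\le\frac{n_l\cdot n_i+1/2}{1+c}<\frac{3/2}{1+c}.$$
Thus $c<1/2$, as claimed.

*Step 2: the competitor.* The set $U_i$ is the region under a graph over $F_i$:
$$U_i=\{q+sn_i: q\in F_i,\ 0\le s\le h_i(q)\},\qquad h_i(q)=\min_{j\ne i}\frac{n_j\cdot q}{1-n_i\cdot n_j}.$$
The function $h_i$ is Lipschitz and vanishes on the two edges of $F_i$.

Let $a$ be the cutoff (2). We choose $R_0$ below, independently of $L$. Put
$$\Omega=\{p\in U: d(p)<a(p)\},\qquad\Sigma=\{p\in U\cap B_R: d(p)=a(p)\}.$$
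Since $|\nabla a|\le1/2$, the equation $s=a(q+sn_i)$ has a unique solution $s_i(q)\ge0$. It is Lipschitz in $q$ and vanishes exactly when $|q|\ge R$. Define
$$f(q)=q+\min(h_i(q),s_i(q))\,n_i\qquad\text{for } q\in F_i,$$
and let $f$ be the identity on the rest of $E$. This map is Lipschitz and has compact support. Up to a null set,
$$f(E)=\big(E\setminus(\partial U\cap B_R)\big)\cup\Sigma\cup(M\cap\Omega). \tag{8}$$

*Step 3: its area.* Fix $i$. The sets $\Sigma\cap U_i$ and $M_{ij}\cap\Omega$, for $j\ne i$, lie in the graph $f(F_i\cap B_R)$. They overlap only in null sets. We project them orthogonally onto $F_i$.

On $M_{ij}$, whose normal is parallel to $n_i-n_j$, the projection has Jacobian $|n_i-n_j|/2$. At a point $p=q+sn_i$ of $\Sigma\cap U_i$, the normal is parallel to $n_i-\nabla a(p)$. The Jacobian there is at least $1-|\nabla a(p)|^2$. This is at least $1-m(q)^2$, because $|q|\le|p|$. By (3),
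$$\mathcal H^2(\Sigma\cap U_i)+\sum_{j\ne i}\frac{|n_i-n_j|}2\,\mathcal H^2(M_{ij}\cap\Omega)\le\mathcal H^2(F_i\cap B_R)+\frac CL .$$
Summing over $i$ and using (8), we get
$$\Delta(f)\le-\sum_{i<j}\big(|n_i-n_j|-1\big)\,\mathcal H^2(M_{ij}\cap\Omega)+\frac CL . \tag{9}$$
By Step 1, every term of the sum is nonnegative.

*Step 4: a strict gain.* Suppose first that $M_{ij}$ has positive area for some nonconsecutive $i\neq j$. Take $R_0=1$. Since $\Omega\supset U\cap B_1$, the sum in (9) has a positive lower bound independent of $L$. So $\Delta(f)<0$ for large $L$.

Suppose now that there is no such pair. The convex polyhedron $Q=\{d\ge1\}$ contains no line, so it has a vertex $v$. If an edge of $Q$ separates the facets with normals $n_i$ and $n_j$, the cone over it is a subset of $M_{ij}$ of positive area. So $i$ and $j$ are consecutive.

The facets around $v$ therefore form a cycle in which successive indices are consecutive modulo $k$. All $k$ indices must occur, which means that $n_i\cdot v=1$ for every $i$.

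The $n_i$ thus lie on a circle. Near $v/2$, the sets $U_i$ are $k$ wedges around the line $\mathbb Rv$, and $M$ coincides with $k\ge4$ half-planes bounded by that line. Choose a small ball $D$ centered at $v/2$ in which this holds, with $D\subset U\cap\{d<1\}$. By Theorem 1(1), some Lipschitz map $\Theta$ supported in $D$ decreases the area of $M$ by an amount $\gamma>0$.

Take $R_0$ such that $D\subset B_{R_0}$. Then $D\subset\Omega$ and $f(E)\cap D=M\cap D$. By (9),
$$\Delta(\Theta\circ f)\le-\gamma+C/L,$$
which is negative for large $L$.

In both cases, our map fixes the origin and only moves points of $\overline U$, within $\overline U$. A segment of $\overline U$ that starts at a nonzero point can reach $0$ only at its other end. Since $\overline U\cap\ell=\{0\}$, the hypotheses on the map in Lemma 3 hold. So $E$ is not $\ell$-minimizing. ∎

### 3.4 The triangular prism

The net of the triangular prism has two triangles and three quadrilaterals. A *lateral edge* is a closed edge shared by two quadrilaterals. When $e$ lies on such an edge, $-e$ lies in the third quadrilateral, and Proposition 1 does not apply.

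**Proposition 2 (The half-wetted prism).** *Let $E$ be the cone over the net of the triangular prism, and suppose that $e$ lies on a lateral edge. Then $E$ is not $\ell$-minimizing.*

*Proof.* Put
$$c=\frac1{\sqrt2},\qquad g(x,y)=\max\Big(-x,\ \frac{x+\sqrt3|y|}2\Big).$$
Let $Y\subset\mathbb R^2$ be the union of the three rays with arguments $0$ and $\pm120^\circ$. Off $Y$, the function $g$ is locally linear with $|\nabla g|=1$. On $Y$, it equals half the distance to the origin, and its normal derivative jumps by $\sqrt3$.

In suitable orthonormal coordinates,
$$E=\{|z|=cg(x,y)\}\cup\{(x,y)\in Y,\ |z|\le cg(x,y)\},$$
$$\ell=\{y=0,\ z=\tau x\},\qquad0\le\tau\le c/2 .$$

*Step 1: opening a triangle.* Let $a(x,y)$ be the cutoff (2) in the plane, with $R_0=5$. Then $\{g<a\}=\{g<1\}$ is the triangle with vertices $(2,0)$ and $(-1,\pm\sqrt3)$. Its area is $3\sqrt3$. Put
$$t=2\tau a+c(g-a)_+,\qquad b=2\tau a-c(g-a)_+ .$$
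Write $\operatorname{med}$ for the median of three numbers, and define
$$F(x,y,z)=\operatorname{med}(b,\ z+2\tau a,\ t),\qquad f_0(x,y,z)=(x,y,F(x,y,z)).$$
On $E$, the map $f_0$ is the identity where $a=0$. Its image is
$$E_0=\{z=t\}\cup\{z=b\}\cup\{(x,y)\in Y,\ b\le z\le t\}.$$

The change of area has three parts.

- Over the triangle, two graphs of total area $2\sqrt{3/2}\cdot3\sqrt3=9\sqrt2$ become one horizontal sheet of area $3\sqrt3$.
- The area of the vertical walls changes by $-\sqrt2\int_Y\min(a,g)\,d\mathcal H^1$.
- Outside the triangle, $\nabla t=c\nabla g+(2\tau-c)\nabla a$ and $\nabla b=-c\nabla g+(2\tau+c)\nabla a$. Expand the two area elements to second order, use (3), and integrate by parts. The area of the two graphs changes by at most
$$-\sqrt{2/3}\int_{\mathbb R^2}\nabla g\cdot\nabla a+\frac CL=\sqrt2\int_Ya\,d\mathcal H^1+\frac CL .$$

Since $\int_Y(a-g)_+\,d\mathcal H^1=3\int_0^2(1-r/2)\,dr=3$, the total is
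$$\Delta(f_0)\le3\sqrt3-6\sqrt2+C/L. \tag{10}$$

*Step 2: the position of the wire.* We work in the plane $y=0$. For $x\ge2$,
$$t-\tau x=(c/2-\tau)(x-2a)\ge0,\qquad\tau x-b=(c/2+\tau)(x-2a)\ge0 .$$
So this part of the wire lies in the wall of $E_0$. For $x\le2$ we still have $t\ge\tau x$, but the lower graph passes above the wire over an interval. Let $H$ be the closure of
$$\{(x,0,z):\tau x<z<b(x,0)\}.$$

On $[-1,2]$ we have $b=2\tau$. For $x\le-1$,
$$b-\tau x=(c+2\tau)a-(c-\tau)|x| .$$
This is positive only when $x>x_1:=-(c+2\tau)/(c-\tau)$. Since $x_1\ge-4$, we have $a=1$ there.

Thus $H$ is empty if $\tau=0$. Otherwise it is the triangle whose vertices, in the coordinates $(x,z)$, are $(2,2\tau)$, $(-1,2\tau)$ and $(x_1,\tau x_1)$. In both cases
$$\mathcal H^2(H)=\tfrac32\,\tau(2-x_1)\le9\tau\le\frac{9\sqrt2}4 . \tag{11}$$

*Step 3: stopping at the wire.* For $\Lambda\ge2$, put
$$G(x,z)=\tau x+\operatorname{med}\big(0,\ F(x,0,z)-\tau x,\ \Lambda(z-\tau x)\big).$$
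This function is Lipschitz. It satisfies
$$G(x,\tau x)=\tau x,\qquad(G(x,z)-\tau x)(z-\tau x)\ge0. \tag{12}$$
When $|x|\ge R$, the number $F(x,0,z)$ lies between $\tau x$ and $z$, so $G(x,z)=F(x,0,z)$.

Let $K$ be the union of the vertical segments from $(x,0,F(x,0,z))$ to $(x,0,G(x,z))$, over all $(x,0,z)\in E$ with $|x|\le R$. It is a compact subset of the plane $y=0$. We claim that
$$\mathcal H^2(K\setminus E_0)\le\mathcal H^2(H)+C/\Lambda. \tag{13}$$

The value $G$ always lies between $F$ and $\tau x$. So the segments lie in the wall of $E_0$ when $x\ge2$, and in $H\cup E_0$ when $0\le x\le2$.

When $x<0$, we have $z=\pm c|x|$, and hence $|z-\tau x|\ge c|x|/2$. Also $|F-z|\le2c$ on $E$. Therefore
$$|F-\tau x|\le\Lambda|z-\tau x|\qquad\text{as soon as } |x|\ge\frac4{\Lambda-1}.$$
For these $x$, we have $G=F$ unless $F-\tau x$ and $z-\tau x$ have opposite signs. By Step 2, that happens only on the lower graph, where $b>\tau x$. The segment then lies in $H$. The remaining negative values of $x$ contribute an area at most $C/\Lambda$. This proves (13).

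*Step 4: the competitor.* For small $\epsilon>0$, put
$$\kappa(y)=(1-|y|/\epsilon)_+,\qquad\theta(y)=\operatorname{sign}(y)\min\big(|y|,(2\epsilon-|y|)_+\big),$$
$$\chi(x)=\min\big(1,(R+1-|x|)_+\big).$$
Define on $E$
$$f(x,y,z)=\Big(x,\ \ y-\chi(x)\theta(y),\ \ F(x,y,z)+\kappa(y)\big(G(x,z)-F(x,0,z)\big)\Big).$$
This map is Lipschitz and has compact support.

It satisfies the two conditions of Lemma 3. If $y\ne0$, the second coordinate of $f$ is zero or has the sign of $y$. So the segment from $p$ to $f(p)$ can meet the plane $y=0$ only at $f(p)$. If $y=0$, then $f(p)=(x,0,G(x,z))$, and both conditions follow from (12).

To estimate its area, split $E$ into three parts.

- The part where $|x|\le R$ and $|y|\le\epsilon$ is sent into the plane $y=0$. By compactness, its image lies in any given neighborhood of $K$ in that plane once $\epsilon$ is small.
- The rest of $E\cap\{|x|\le R+1,\ 0<|y|\le2\epsilon\}$ has area tending to $0$ with $\epsilon$. There the term containing $\kappa$ vanishes, so $f$ is Lipschitz with a constant independent of $\epsilon$.
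- Elsewhere, $f=f_0$.

It follows from (10), (11) and (13) that
$$\limsup_{\epsilon\to0}\Delta(f)\le\Delta(f_0)+\mathcal H^2(K\setminus E_0)\le3\sqrt3-\frac{15\sqrt2}4+\frac CL+\frac C\Lambda .$$
Now $(3\sqrt3)^2=27<225/8=(15\sqrt2/4)^2$. Choosing $L$ and $\Lambda$ large, and then $\epsilon$ small, gives $\Delta(f)<0$. By Lemma 3, $E$ is not $\ell$-minimizing. ∎

### 3.5 Main result and application

**Theorem 3 (Main result).** *Let $n\ge3$, let $\ell$ be a line through the origin of $\mathbb R^n$, and let $E$ be a two-dimensional cone that does not contain $\ell$. Then $E$ is $\ell$-minimizing if and only if it is minimal. For $n=3$, this happens exactly when $E$ is a plane, a $\mathbb Y$ or a $\mathbb T$.*

*Proof.* A minimal cone is $\ell$-minimizing. Conversely, let $E$ be $\ell$-minimizing. Since $E$ is a cone that does not contain $\ell$, we can orient $e$ so that $E\cap\ell\subset\ell^+$.

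If $n\ge4$, then $E$ is $\ell^+$-minimizing by Lemma 2, and hence minimal by Theorem 2.

Let $n=3$. By Lemma 4, the link $N$ is one of the ten nets of Theorem 1(3). The point $e$ lies in at most three closed faces. The point $-e$ lies in exactly one, because $-e\notin N$.

Each of the six nets with at least six faces therefore has a closed face containing neither $e$ nor $-e$. That face has at least four sides, so Proposition 1 excludes these nets.

Suppose that $N$ is the net of the triangular prism. If $e$ is not on a lateral edge, each of $e$ and $-e$ lies in at most one closed quadrilateral. Proposition 1 then applies to a remaining quadrilateral. If $e$ is on a lateral edge, Proposition 2 applies.

So $E$ is a plane, a $\mathbb Y$ or a $\mathbb T$. These cones are minimal by Theorem 1(1). ∎

We finally combine this with the fully wetted case. By [DG1, Theorem 1.3], an $\ell$-minimizing cone of $\mathbb R^3$ that contains $\ell$ belongs to one of six families. The first four are:

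- a half-plane bounded by $\ell$;
- two such half-planes at an angle of at least $120^\circ$;
- a $\mathbb Y$;
- a $\mathbb T$.

These are all minimizing. The last two families, the cones over the cube and the "thin fish" cones, are shown not to be minimizing in [DG2], as reported in [DG1, Remark 1.4]. Adding Theorem 3 removes the assumption on $E\cap\ell$.

**Corollary 1 (Boundary cones in $\mathbb R^3$).** *The $\ell$-minimizing two-dimensional cones of $\mathbb R^3$ are exactly:*

1. *the half-planes bounded by $\ell$;*
2. *the unions of two half-planes bounded by $\ell$ that make an angle in $[120^\circ,180^\circ)$;*
3. *the planes, the $\mathbb Y$ and the $\mathbb T$ centered at the origin, in any position relative to $\ell$.*
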